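\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}

\title[Limit theorems for rational maps]
{On limit theorems for rational maps without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37A50, Secondary 60F05}
\keywords{(Local) Central Limit Theorem, Berry--Esseen bound, equilibrium measure}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Dinh, Nguy\^en and Sibony on the
measure of maximal entropy of a rational map: the Central Limit Theorem with
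speed $n^{-1/2}$, and the Local Central Limit Theorem. The hypotheses are
unchanged. The spectral analysis of the perturbed transfer operators is
replaced by two applications of Cauchy's inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Consider a rational map $f$ of degree $d\geq 2$ on the Riemann sphere $\PP$,
and let $\omega$ be the Fubini--Study form of mass one. The forms
$d^{-n}(f^n)^*\omega$ have a weak limit $\mu$, called the {\it equilibrium
measure} of $f$. This probability measure has maximal entropy and satisfies
$f_*\mu=d^{-1}f^*\mu=\mu$, see \cite{ly,si}.

Given a real-valued function $h$ with $\mu(h)=0$, we study the law of the
Birkhoff sums
$$S_nh:=h+h\circ f+\cdots+h\circ f^{n-1}.$$
They stay bounded in $L^2(\mu)$ if $h$ is a {\it coboundary}, that is, if
$h=\psi\circ f-\psi$ for some $\psi\in L^2(\mu)$. For other regular
observables, the {\it Central Limit Theorem} (CLT) says that $S_nh/\sqrt n$
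has a Gaussian limit law. The {\it Local CLT} is the finer statement which
describes the probability that $S_nh$ falls in an interval of fixed length.

The basic tool is the {\it Perron--Frobenius operator}
$$\Lambda u(x):=\frac1d\sum_{f(y)=x}u(y),$$
where preimages are counted with multiplicity. It contracts $L^1(\mu)$, and
\begin{equation}\label{eq_dual}
\mu\big((v\circ f)\,u\big)=\mu(v\,\Lambda u)
\end{equation}
if $v$ is bounded and $u\in L^1(\mu)$, or if $u,v\in L^2(\mu)$.

For H\"older observables, the CLT follows from the work of Denker, Przytycki
and Urba\'nski \cite{dpu}, see also Haydn \cite{ha} and Dinh--Sibony
\cite{ds}. Dinh, Nguy\^en and Sibony \cite{dns} obtained the speed $n^{-1/2}$
and the Local CLT for $h$ in the Sobolev space $W^{1,2+\epsilon}$ and for
initial densities in $W^{1,2}$. They apply Nagaev's method \cite{na} to the
operators $\Lambda_zu:=\Lambda(e^{zh}u)$. For small $z$, they construct the
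leading eigenvalue and its spectral projection by analytic perturbation, and
identify two derivatives of this eigenvalue. For imaginary $z$, they estimate
the derivatives of all iterates $\Lambda_z^nu$ in order to bound the spectral
radius, and then use a version of the theorem of Ionescu Tulcea and Marinescu
\cite{tm}. We refer to Gou\"ezel \cite{gou} for the modern form of this
method. Bianchi and Dinh \cite{bd} have used it, with more elaborate norms,
for equilibrium states of generic endomorphisms of $\mathbb{P}^k$. Fletcher
and Krishtal \cite{fk} recently determined the spectrum of $\Lambda$ on
$W^{1,2}$, and proved a CLT for uniformly quasiregular maps.

In this note we prove the three theorems of \cite{dns} in their original
generality, with neither perturbation theory nor quasi-compactness. We only
differentiate a single application of $\Lambda_z$. There are two steps.
\begin{itemize}
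\item For small complex $z$, the operator $\Lambda_z$ preserves a fixed ball,
up to a scalar factor close to $1$. So the moment generating function of
$S_nh$ has no zero in a fixed disc, and its logarithm is $O(n)$ there.
Cauchy's inequalities for this logarithm give the CLT with its speed.
\item For real $t>0$ and $|\zeta|\leq1$, the operator $I-\zeta\Lambda_{it}$
is bounded below unless $h$ has an arithmetic obstruction. Cauchy's
inequalities for the square of a finite geometric sum then give
$\Vert\Lambda_{it}^n\Vert=O(1/n)$, which is enough for the Local CLT.
\end{itemize}

The ingredients have precedents. The space $W^{1,2}$ and its norm come from
\cite{ds,dns}. Deducing normal approximation from a zero-free disc is the
cumulant method of Statulevi\v{c}ius \cite{st}, see also \cite{bry,lprs}. Our
ball is an elementary substitute for the complex cones of Rugh \cite{ru}.
Dubois \cite{du} used these to prove a Berry--Esseen bound for expanding maps,
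through a contraction of a projective metric and the resulting spectral gap.
Here invariance alone suffices. The lower bound for $I-\zeta\Lambda_{it}$
uses the same compactness and equality-case ideas as
\cite[Theorem 4.1 and Proposition 5.2]{dns}. Squaring a resolvent is a
familiar device in the theory of semigroups, around the Gearhart--Pr\"uss
theorem (see \cite{dos}). We quote without proof only the above properties of
$\mu$, textbook facts on Sobolev spaces, and Esseen's smoothing inequality.

Section 2 contains the Sobolev estimates. The CLT (Theorem A) and its speed
(Theorem B) are proved in Section 3. In Section 4 we bound the powers of
$\Lambda_{it}$, and in Section 5 we deduce the Local CLT (Theorem C).

\medskip\noindent
{\bf Notation.} Functions are complex-valued unless otherwise stated. We put
$m(u):=\int u\,\omega$ and $\theta:=d^{-1/2}<3/4$. The spaces $L^p$, $W^{1,p}$
and the gradient $\nabla$ refer to the Fubini--Study metric. The letter $C$
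denotes constants which may change from line to line. They may depend on $f$
and on the fixed observables, but not on $n$.

\section{Sobolev spaces}

We use the following classical facts, see \cite{af,he}. For $1\leq p<\infty$
the inclusion $W^{1,2}\subset L^p$ is compact, and
\begin{equation}\label{eq_PS}
\Vert u-m(u)\Vert_{L^p}\leq C_p\Vert\nabla u\Vert_{L^2},\qquad u\in W^{1,2}.
\end{equation}
Smooth functions are dense in $W^{1,2}$. If $u\in W^{1,2}$, then
$|u|\in W^{1,2}$ and $\big|\nabla|u|\big|\leq|\nabla u|$. Functions in
$W^{1,2+\epsilon}$, $\epsilon>0$, are continuous.

Let $\D$ be the space of continuous functions in $W^{1,2}$. The next two
propositions are known, see \cite{ds,dns} and \cite[Sections 2 and 3]{fk}. We
include their proofs.

\begin{prop}\label{prop_energy}
The operator $\Lambda$ is bounded on $W^{1,2}$, preserves $\D$, and satisfies
$\Vert\nabla\Lambda u\Vert_{L^2}\leq\theta\Vert\nabla u\Vert_{L^2}$.
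\end{prop}

\begin{proof}
It preserves continuity, and it is bounded on $L^1$ because $f^*\omega$ is
smooth. So by density it is enough to treat smooth $u$. Let $U$ be the
complement of a piecewise smooth simple arc through the critical values. On
$U$, the map $f$ has inverse branches $\tau_1,\ldots,\tau_d$ with disjoint
images. By convexity and the conformal invariance of the Dirichlet integral,
$$\int_U|\nabla\Lambda u|^2\omega
\leq\frac1d\sum_j\int_U|\nabla(u\circ\tau_j)|^2\omega
=\frac1d\sum_j\int_{\tau_j(U)}|\nabla u|^2\omega
\leq\frac1d\Vert\nabla u\Vert_{L^2}^2 .$$
Since $\Lambda u$ is continuous, and smooth outside a finite set, it belongs
to $W^{1,2}$.
\end{proof}

\begin{prop}\label{prop_trace}
For $1\leq p<\infty$ and $u\in\D$ we have
\begin{equation}\label{eq_trace}
\Vert u-\mu(u)\Vert_{L^p}+\Vert u-\mu(u)\Vert_{L^1(\mu)}
\leq C_p\Vert\nabla u\Vert_{L^2}.
\end{equation}
\end{prop}

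\begin{proof}
By \eqref{eq_PS},
$|m(\Lambda u)-m(u)|\leq\Vert\Lambda(u-m(u))\Vert_{L^1}
\leq C\Vert\nabla u\Vert_{L^2}$.
Apply this to $\Lambda^nu$ and sum over $n$. Since $m(\Lambda^nu)\to\mu(u)$,
Proposition \ref{prop_energy} gives
\begin{equation}\label{eq_means}
|\mu(u)-m(u)|\leq C\Vert\nabla u\Vert_{L^2}.
\end{equation}
With \eqref{eq_PS}, this bounds the first term of \eqref{eq_trace}. For the
second, apply \eqref{eq_means} to $|u-\mu(u)|$ and use the bound on the first
term with $p=1$.
\end{proof}

By \eqref{eq_trace} and \eqref{eq_means}, the natural map $\D\to L^1(\mu)$
extends to a bounded operator $W^{1,2}\to L^1(\mu)$, the {\it trace}. As in
\cite{dns}, a function of $W^{1,2}$ is replaced by its trace whenever it is
considered with respect to $\mu$. By density, \eqref{eq_trace} holds on
$W^{1,2}$, and the trace commutes with $\Lambda$. It also commutes with
$u\mapsto|u|$. Indeed, if $u_j\in\D$ and $u_j\to u$ in $W^{1,2}$, then
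$|u_j|\to|u|$ weakly in $W^{1,2}$, and a bounded operator is weakly
continuous.

From now on $W^{1,2}$ carries the equivalent norm
$$\Vert u\Vert:=|\mu(u)|+\Vert\nabla u\Vert_{L^2},$$
and the associated operator norm is denoted in the same way. This norm
dominates those of $L^p$ and $L^1(\mu)$ up to a constant. Since
$\mu(\Lambda u)=\mu(u)$, we have the spectral gap
\begin{equation}\label{eq_gap}
\Vert\Lambda^nu-\mu(u)\Vert\leq\theta^n\Vert u\Vert .
\end{equation}

Fix a real-valued $h\in W^{1,2+\epsilon}$ and put $p:=2+4/\epsilon$. For
$a\in W^{1,2+\epsilon}$, H\"older's inequality gives
\begin{equation}\label{eq_product}
\Vert\nabla(au)\Vert_{L^2}\leq\Vert a\Vert_{L^\infty}\Vert\nabla u\Vert_{L^2}
+\Vert\nabla a\Vert_{L^{2+\epsilon}}\Vert u\Vert_{L^p}.
\end{equation}
So multiplication by $a$ is bounded on $W^{1,2}$, and by density it commutes
with the trace. If $H$ denotes multiplication by $h$, then
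$\Lambda_z=\Lambda e^{zH}$. Hence {\it $z\mapsto\Lambda_z$ is continuous for
the operator norm}. Proposition \ref{prop_energy} and \eqref{eq_product} with
$a=e^{ith}$ also give
\begin{equation}\label{eq_DF}
\Vert\nabla\Lambda_{it}u\Vert_{L^2}\leq\theta\Vert\nabla u\Vert_{L^2}
+C|t|\,\Vert u\Vert_{L^p},\qquad t\in\R .
\end{equation}

\section{Central Limit Theorem and speed of convergence}

Let $h$ be as above, with $\mu(h)=0$. Fix a real-valued $g\in W^{1,2}$ with
$g\geq0$ $\mu$-a.e. and $\mu(g)=1$, and put $\nu:=g\mu$. Consider the entire
functions
$$M_n(z):=\int e^{zS_nh}\dd\nu=\mu(\Lambda_z^ng).$$
The second equality follows from $n$ applications of \eqref{eq_dual}. The key
observation is that these functions have a common zero-free disc.

\begin{prop}\label{prop_zero_free}
There is $r>0$ such that, for all $n\geq0$ and $|z|\leq r$,
$$M_n(z)\neq0\qquad\text{and}\qquad
\Big|\frac{M_{n+1}(z)}{M_n(z)}-1\Big|\leq\frac18 .$$
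\end{prop}

\begin{proof}
Put $R:=\max(1,\Vert\nabla g\Vert_{L^2})$ and
$$B:=\big\{u\in W^{1,2}:\ \mu(u)=1,\ \Vert\nabla u\Vert_{L^2}\leq R\big\}.$$
As $B$ is bounded, there is $r>0$ such that
$\Vert\Lambda_zu-\Lambda u\Vert\leq1/8$ for $u\in B$ and $|z|\leq r$. For such
$u$ and $z$,
$$|\mu(\Lambda_zu)-1|\leq\frac18\qquad\text{and}\qquad
\Vert\nabla\Lambda_zu\Vert_{L^2}\leq\frac34R+\frac18\leq\frac78R .$$
Therefore $\Lambda_zu/\mu(\Lambda_zu)$ is again in $B$. Starting from
$g\in B$, we see by induction that $M_n(z)\neq0$ and that
$u_n:=\Lambda_z^ng/M_n(z)$ is in $B$. Finally,
$M_{n+1}(z)/M_n(z)=\mu(\Lambda_zu_n)$.
\end{proof}

We also need the first two moments of $S_nh$. Define
\begin{equation}\label{eq_sigma}
c_k:=\mu\big(h\,(h\circ f^k)\big),\qquad
\sigma^2:=c_0+2\sum_{k\geq1}c_k .
\end{equation}

\begin{lemma}\label{lem_moments}
This series converges, and
$$\nu(S_nh)=O(1),\qquad \nu\big((S_nh)^2\big)=n\sigma^2+O(1).$$
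If $h$ is not a coboundary, then $\sigma^2>0$.
\end{lemma}

\begin{proof}
Since $h$ is bounded and $\mu(h)=0$, \eqref{eq_gap} gives
$|\mu(h\Lambda^ku)|\leq C\theta^k\Vert u\Vert$. Hence
$c_k=\mu(h\Lambda^kh)=O(\theta^k)$ and
$\nu(h\circ f^j)=\mu(h\Lambda^jg)=O(\theta^j)$. Moreover,
$\Vert h(\Lambda^jg-1)\Vert\leq C\theta^j$, so
$$\nu\big((h\circ f^j)(h\circ f^{j+k})\big)-c_k
=\mu\Big(h\,\Lambda^k\big(h(\Lambda^jg-1)\big)\Big)=O(\theta^{j+k}).$$
Summing over $j$ and $k$ gives the two estimates.

The last assertion is Gordin's argument \cite{go}. We have
$\mu(|\Lambda^kh|^2)\leq\Vert h\Vert_{L^\infty}\,\mu(|\Lambda^kh|)
=O(\theta^k)$, so $\psi:=\sum_{k\geq1}\Lambda^kh$ converges in $L^2(\mu)$.
Since $\Lambda(h+\psi)=\psi$, \eqref{eq_dual} yields
$$\mu\big((h+\psi-\psi\circ f)^2\big)=\mu\big((h+\psi)^2\big)-\mu(\psi^2)
=\sigma^2 .$$
So $\sigma^2\geq0$, and equality forces $h=\psi\circ f-\psi$.
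\end{proof}

\begin{prop}\label{prop_small}
If $h$ is not a coboundary, there is $\delta>0$ such that for all $n\geq1$ and
all $t\in[-\delta,\delta]$,
\begin{equation}\label{eq_small}
\big|M_n(it)-e^{-n\sigma^2t^2/2}\big|
\leq C\big(|t|+n|t|^3\big)e^{-n\sigma^2t^2/4}.
\end{equation}
\end{prop}

\begin{proof}
Put $F_n:=\sum_{k=0}^{n-1}\log(M_{k+1}/M_k)$, with the principal branch of the
logarithm. By Proposition \ref{prop_zero_free}, $F_n$ is holomorphic on
$\{|z|<r\}$, with $e^{F_n}=M_n$, $F_n(0)=0$ and $|F_n|\leq n$. By Cauchy's
inequalities, its $j$-th Taylor coefficient has modulus at most $nr^{-j}$.
The numbers $F_n'(0)$ and $F_n''(0)$ are the mean and the variance of $S_nh$
under $\nu$. By Lemma \ref{lem_moments}, they equal $O(1)$ and
$n\sigma^2+O(1)$. So $w:=F_n(it)+n\sigma^2t^2/2$ satisfies
$$|w|\leq C_0\big(|t|+n|t|^3\big)\qquad\text{for }|t|\leq r/2,$$
with $C_0$ independent of $n$ and $t$. Choose $\delta\leq r/2$ with
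$C_0\delta\leq\sigma^2/4$. For $|t|\leq\delta$ we get
$|w|\leq C_0\delta+n\sigma^2t^2/4$, and \eqref{eq_small} follows from
$|e^w-1|\leq|w|e^{|w|}$.
\end{proof}

We can now state and prove the first two theorems of \cite{dns}. Write
$\Phi(v):=(2\pi)^{-1/2}\int_{-\infty}^ve^{-t^2/2}\dd t$.

\begin{thmA}
Let $\mu$ be the equilibrium measure of a rational map $f$ of degree
$d\geq2$. Let $g\in W^{1,2}$ and $h\in W^{1,2+\epsilon}$, $\epsilon>0$, be
real-valued, with $g\geq0$ $\mu$-a.e., $\mu(g)=1$ and $\mu(h)=0$. Put
$\nu:=g\mu$. If $h$ is not a coboundary, then \eqref{eq_sigma} defines a
number $\sigma>0$ with $\sigma^2=\lim n^{-1}\mu\big((S_nh)^2\big)$, and
$$\lim_{n\to\infty}\nu\Big\{\frac{S_nh}{\sigma\sqrt n}\leq v\Big\}=\Phi(v)
\qquad\text{for every }v\in\R .$$
\end{thmA}

\begin{thmB}
In the situation of Theorem A, there is $C>0$ such that for all $n\geq1$,
$$\sup_{v\in\R}\Big|\nu\Big\{\frac{S_nh}{\sigma\sqrt n}\leq v\Big\}
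-\Phi(v)\Big|\leq\frac{C}{\sqrt n}.$$
\end{thmB}

\begin{proof}[Proof of Theorems A and B]
The assertions on $\sigma$ are Lemma \ref{lem_moments} with $g=1$. It remains
to prove Theorem B. Esseen's inequality \cite[Chapter V, \S1]{pe} states that,
for a real random variable $X$ with characteristic function $\chi$ and for
$s,\delta>0$,
$$\sup_{v\in\R}\big|{\rm Prob}(X\leq sv)-\Phi(v)\big|
\leq C\int_{-\delta}^{\delta}\big|\chi(t)-e^{-s^2t^2/2}\big|\frac{\dd t}{|t|}
+\frac{C}{s\delta},$$
where $C$ is absolute. Take $X=S_nh$ and $s=\sigma\sqrt n$. By
\eqref{eq_small}, the integral is at most
\[
C\int_\R(1+nt^2)\,e^{-n\sigma^2t^2/4}\dd t=O(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Powers of $\Lambda_{it}$ for $t$ real}

The following lemma takes the place of the Ionescu Tulcea--Marinescu theorem.

\begin{lemma}\label{lem_square}
Let $T$ be a bounded operator on a complex Banach space, and let $A>0$.
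Suppose that $\Vert u\Vert\leq A\Vert u-\zeta Tu\Vert$ for all $u$ and all
$|\zeta|\leq1$. Then
$$\min\big(1,\Vert T^n\Vert\big)\leq\frac{A^2(1+\Vert T\Vert)^2}{n+1},
\qquad n\geq1 .$$
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1]$ with $\rho^n\Vert T^n\Vert=\min(1,\Vert T^n\Vert)$, and
put $P(\zeta):=\sum_{k=0}^n\zeta^kT^k$. For $|\zeta|=\rho$, the operator
$(I-\zeta T)P(\zeta)=I-\zeta^{n+1}T^{n+1}$ has norm at most $1+\Vert T\Vert$.
Hence $\Vert P(\zeta)\Vert\leq A(1+\Vert T\Vert)$. The coefficient of
$\zeta^n$ in $P(\zeta)^2$ is $(n+1)T^n$, so Cauchy's inequality gives
$(n+1)\rho^n\Vert T^n\Vert\leq A^2(1+\Vert T\Vert)^2$.
\end{proof}

The obstruction to the Local CLT is the following one, taken from \cite{dns}.

\begin{defi}
We call $h$ a multiplicative $W^{1,2}$-cocycle if the equation
$e^{ith}u=e^{is}\,u\circ f$ holds $\mu$-a.e. for some $t>0$, some $s\in\R$ and
some $u\in W^{1,2}$ whose trace in $L^1(\mu)$ is not zero.
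\end{defi}

\begin{prop}\label{prop_large}
Suppose that $h$ is not a multiplicative $W^{1,2}$-cocycle, and let
$K\subset(0,\infty)$ be compact. Then
$\sup_{t\in K}\Vert\Lambda_{it}^n\Vert=O(1/n)$.
\end{prop}

\begin{proof}
The norms $\Vert\Lambda_{it}\Vert$ are bounded on $K$. So it is enough to check
the hypothesis of Lemma \ref{lem_square} for $T=\Lambda_{it}$, with $A$
independent of $t\in K$. If there is no such $A$, we find $t_j\in K$,
$|\zeta_j|\leq1$ and $u_j\in W^{1,2}$ with
$$\Vert u_j\Vert=1,\qquad\Vert u_j-\zeta_j\Lambda_{it_j}u_j\Vert\to0 .$$
After extraction, $t_j\to t\in K$, $\zeta_j\to\zeta$, and $u_j\to u$ weakly in
$W^{1,2}$ and strongly in $L^p$. By the norm continuity of $\Lambda_z$, we get
$u=\zeta\Lambda_{it}u$. By \eqref{eq_DF},
$$(1-\theta)\Vert\nabla u_j\Vert_{L^2}\leq C\Vert u_j\Vert_{L^p}+o(1).$$
Thus $u\neq0$ in $W^{1,2}$, since otherwise $\Vert u_j\Vert\to0$.

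The equation for $u$ implies $|u|\leq\Lambda|u|$, and hence
$|u|\leq\Lambda^n|u|$, almost everywhere for $\omega$ and for $\mu$. By
\eqref{eq_gap}, $\Lambda^n|u|$ tends to the constant $\mu(|u|)$ in $L^1$ and
in $L^1(\mu)$. So $|u|\leq\mu(|u|)$ almost everywhere for both measures. The
inequality for $\omega$ shows that $\mu(|u|)>0$, and the one for $\mu$ shows
that the trace of $u$ is bounded. We may therefore use \eqref{eq_dual} to
compute
\begin{align*}
\mu\big(|u\circ f-\zeta e^{ith}u|^2\big)
&=(1+|\zeta|^2)\,\mu(|u|^2)
-2\,{\rm Re}\,\mu\big(\overline u\,\zeta\Lambda_{it}u\big)\\
&=(|\zeta|^2-1)\,\mu(|u|^2).
\end{align*}
It follows that $|\zeta|=1$ and $e^{ith}u=\overline\zeta\,u\circ f$ $\mu$-a.e.
This contradicts the hypothesis on $h$.
\end{proof}

\section{Local Central Limit Theorem}

Here is the third theorem of \cite{dns}.

\begin{thmC}
In the situation of Theorem A, suppose also that $h$ is not a multiplicative
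$W^{1,2}$-cocycle. Then for every bounded interval $\Delta\subset\R$, of length
$|\Delta|$,
$$\lim_{n\to\infty}\ \sup_{x\in\R}\
\Big|\sigma\sqrt n\,\nu\{x+S_nh\in\Delta\}
-\frac{|\Delta|}{\sqrt{2\pi}}\,e^{-\frac{x^2}{2\sigma^2n}}\Big|=0 .$$
\end{thmC}

\begin{proof}
As in the classical case \cite{br}, we start with test functions whose Fourier
transform has compact support. Put
$$\gamma_n(x):=\frac{e^{-x^2/(2\sigma^2n)}}{\sigma\sqrt{2\pi n}}
=\frac1{2\pi}\int_\R e^{itx}e^{-n\sigma^2t^2/2}\dd t .$$
For a bounded integrable Borel function $\phi$ on $\R$, let
$\widehat\phi(t):=\int\phi(y)e^{-ity}\dd y$ and
$$E_n(\phi):=\sqrt n\,\sup_{x\in\R}
\Big|\int\phi(x+S_nh)\dd\nu-\gamma_n(x)\,\widehat\phi(0)\Big| .$$
Each $E_n$ is a seminorm, and we have to show that
$E_n(\mathbf 1_\Delta)\to0$.

\medskip\noindent
{\bf Step 1:} $\phi$ is a Schwartz function and $\widehat\phi$ is supported in
$[-L,L]$, with $L>\delta$. We have
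$$\int_{-L}^{L}\big|M_n(it)-e^{-n\sigma^2t^2/2}\big|\dd t=O(1/n).$$
On $[-\delta,\delta]$ this follows from \eqref{eq_small}. On $[\delta,L]$ it
follows from Proposition \ref{prop_large}, because
$|M_n(it)|\leq\Vert\Lambda_{it}^ng\Vert$. On $[-L,-\delta]$ it follows by
complex conjugation. Fourier inversion now gives
\begin{align*}
\frac{2\pi}{\sqrt n}E_n(\phi)
&\leq\int_\R\big|\widehat\phi(t)M_n(it)
-\widehat\phi(0)e^{-n\sigma^2t^2/2}\big|\dd t\\
&\leq\frac Cn+C\int_\R|t|\,e^{-n\sigma^2t^2/2}\dd t=O(1/n).
\end{align*}
So $E_n(\phi)\to0$.

\medskip\noindent
{\bf Step 2:} Conclusion. By Theorem B, $\nu\{a<S_nh\leq a+1\}\leq C/\sqrt n$
for all $a\in\R$. Cutting $\R$ into unit intervals, we obtain
$$E_n(\phi)\leq C\sup_{y\in\R}\,(1+y^2)|\phi(y)|$$
with $C$ independent of $n$ and $\phi$. The functions of Step 1 are dense in
the Schwartz space, so $E_n(\phi)\to0$ for every Schwartz function $\phi$.

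Given $\eta>0$, choose smooth compactly supported functions
$\phi_-\leq\mathbf 1_\Delta\leq\phi_+$ with $\int(\phi_+-\phi_-)\leq\eta$. Then
$$E_n(\mathbf 1_\Delta)\leq\max\big(E_n(\phi_-),E_n(\phi_+)\big)
+\frac{\eta}{\sigma\sqrt{2\pi}} .$$
Letting $n\to\infty$ and then $\eta\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} R.~A. Adams and J.~J.~F. Fournier, {\it Sobolev spaces}, 2nd ed.,
Academic Press, 2003.

\bibitem{bd} F. Bianchi and T.-C. Dinh, Equilibrium states of endomorphisms of
$\mathbb{P}^k$: spectral stability and limit theorems, {\it Geom. Funct.
Anal.} {\bf 34} (2024); arXiv:2204.02856.

\bibitem{br} L. Breiman, {\it Probability}, Addison-Wesley, 1968.

\bibitem{bry} W. Bryc, A remark on the connection between the large deviation
principle and the central limit theorem, {\it Statist. Probab. Lett.} {\bf 18}
(1993), 253--256.

\bibitem{dos} F. Dell'Oro and D. Seifert, A short elementary proof of the
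Gearhart--Pr\"uss theorem for bounded semigroups, arXiv:2206.06078.

\bibitem{dpu} M. Denker, F. Przytycki and M. Urba\'nski, On the transfer
operator for rational functions on the Riemann sphere, {\it Ergodic Theory
Dynam. Systems} {\bf 16} (1996), 255--266.

\bibitem{dns} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, On thermodynamics of
rational maps on the Riemann sphere, {\it Ergodic Theory Dynam. Systems}
{\bf 27} (2007), 1095--1109; arXiv:math/0603507.

\bibitem{ds} T.-C. Dinh and N. Sibony, Decay of correlations and the central
limit theorem for meromorphic maps, {\it Comm. Pure Appl. Math.} {\bf 59}
(2006), 754--768.

\bibitem{du} L. Dubois, An explicit Berry--Ess\'een bound for uniformly
expanding maps on the interval, {\it Israel J. Math.} {\bf 186} (2011),
221--250.

\bibitem{fk} A. Fletcher and I. Krishtal, Sobolev mixing constants and
compactness in rational moduli space, arXiv:2609.19301.

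\bibitem{go} M.~I. Gordin, The central limit theorem for stationary processes,
{\it Dokl. Akad. Nauk SSSR} {\bf 188} (1969), 739--741.

\bibitem{gou} S. Gou\"ezel, Limit theorems in dynamical systems using the
spectral method, {\it Proc. Sympos. Pure Math.} {\bf 89}, Amer. Math. Soc.,
2015, 161--193.

\bibitem{ha} N. Haydn, Convergence of the transfer operator for rational maps,
{\it Ergodic Theory Dynam. Systems} {\bf 19} (1999), 657--669.

\bibitem{he} E. Hebey, {\it Nonlinear analysis on manifolds: Sobolev spaces and
inequalities}, Courant Lecture Notes {\bf 5}, Amer. Math. Soc., 2000.

\bibitem{tm} C.~T. Ionescu Tulcea and G. Marinescu, Th\'eorie ergodique pour
des classes d'op\'erations non compl\`etement continues, {\it Ann. of Math.}
{\bf 52} (1950), 140--147.

\bibitem{lprs} J.~L. Lebowitz, B. Pittel, D. Ruelle and E.~R. Speer, Central
limit theorems, Lee--Yang zeros, and graph-counting polynomials, {\it J.
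Combin. Theory Ser. A} {\bf 141} (2016), 147--183.

\bibitem{ly} M. Lyubich, Entropy properties of rational endomorphisms of the
Riemann sphere, {\it Ergodic Theory Dynam. Systems} {\bf 3} (1983), 351--385.

\bibitem{na} S.~V. Nagaev, Some limit theorems for stationary Markov chains,
{\it Theory Probab. Appl.} {\bf 2} (1957), 378--406.

\bibitem{pe} V.~V. Petrov, {\it Sums of independent random variables},
Springer, 1975.

\bibitem{ru} H.~H. Rugh, Cones and gauges in complex spaces: spectral gaps and
complex Perron--Frobenius theory, {\it Ann. of Math.} {\bf 171} (2010),
1707--1752.

\bibitem{si} N. Sibony, Dynamique des applications rationnelles de
$\mathbb{P}^k$, {\it Panor. Synth\`eses} {\bf 8} (1999), 97--185.

\bibitem{st} V.~A. Statulevi\v{c}ius, On large deviations, {\it Z.
Wahrscheinlichkeitstheorie Verw. Gebiete} {\bf 6} (1966), 133--144.

\end{thebibliography}

\end{document}
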